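\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\hn}{\widehat\nabla}
\newcommand{\bc}{\bar c}

\begin{document}

\title{How much concavity survives in the porous medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In dimension $n\ge2$, the porous medium equation preserves $\alpha$-concavity of the pressure for $\alpha=1/2$ and for no other $\alpha\in[0,1]$. We measure the loss. Let $\beta^*$ be the largest exponent such that every $\alpha$-concave initial pressure gives a $\beta^*$-concave solution for all time. We show that $1/2<\beta^*<\alpha$ whenever $\alpha>1/2$, and that there is no such exponent for $\alpha<1/2$.

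Thin cones give $\beta^*\le\min\{1,\beta_{n-1}\}$, where $\beta_k=\frac12+\frac{\alpha-1/2}{1+k(m-1)\alpha}$. This bound is sharp up to an error $O(n^{-1/3})$, uniformly in $m$ and $\alpha$. For $1/2<\alpha\le1$ and $m\ge4$ we prove $\beta_n\le\beta^*\le\beta_{n-1}$.
\end{abstract}

\section{Introduction}

Let $m>1$, and let $u\ge0$ solve the porous medium equation $u_t=\Delta u^m$ on $\R^n\times(0,\infty)$. Throughout, $\mu=m-1$. Where it is positive, the pressure $v=\frac m\mu u^{\mu}$ satisfies
\begin{equation}\label{PME}
v_t=\mu v\Delta v+|\nabla v|^2 .
\end{equation}

For $0<\alpha<\infty$, a function $f\ge0$ is \emph{$\alpha$-concave} if $\{f>0\}$ is convex and $f^\alpha$ is concave there. The definition extends to $\alpha\in[-\infty,\infty]$ through power means, and it becomes stronger as $\alpha$ increases. Thus $\alpha=\infty$ means that $f$ is constant on the convex set $\{f>0\}$, while $\alpha=-\infty$ means that $f$ is \emph{quasiconcave}, that is, has convex superlevel sets. Let $\mathcal C_\alpha$ be the class of bounded $\alpha$-concave functions whose positivity set is nonempty, open and bounded.

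B\'enilan-V\'azquez \cite{BV} proved that concavity of the pressure is preserved when $n=1$. Daskalopoulos-Hamilton-Lee \cite{DHL} proved that root concavity ($\alpha=1/2$) is preserved in all dimensions. Ishige-Salani \cite{IS1} found a counterexample for some $\alpha\in(0,1/2)$. Chau-Weinkove \cite{CW} then showed that for $n=2$ and every $\alpha\in[0,1]\setminus\{1/2\}$, $\alpha$-concavity can be lost instantly, answering a question of V\'azquez. For $\alpha<1/2$ they also broke convexity of the support. Shen-Talla \cite{ST} extended the interior examples to $n\ge3$. See \cite{IST} for the Dirichlet problem and \cite{CW2} for the $p$-Laplacian.

For $\alpha>1/2$ these examples come from the sign of one time derivative at $t=0$, so they detect only an infinitesimal loss. They leave open whether a concave pressure can degenerate all the way to root concavity, and they do not cover $\alpha>1$. We therefore study, for $\alpha\ge1/2$,
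$$\beta^*=\max\{\beta\ :\ v(\cdot,t)\text{ is $\beta$-concave for all $t>0$ and all }v_0\in\mathcal C_\alpha\}.$$
The results above give $\beta^*\ge1/2$, and $\beta^*<\alpha$ when $n\ge 2$ and $1/2<\alpha\le1$. Define
$$\kappa_k=\frac{k\mu}{k\mu+2},\qquad \beta_k=\frac12+\frac{\alpha-1/2}{1+k\mu\alpha},$$
with the limiting value of $\beta_k$ when $\alpha=\infty$.

For $0<\alpha<\infty$, call $v_0\in\mathcal C_\alpha$ \emph{regular} if it is continuous on $\R^n$ and smooth on $\Omega=\{v_0>0\}$, with $D^2(v_0^\alpha)<0$ there. If $\alpha\le1$ we also require that $\partial\Omega$ is smooth, that $v_0\in C^\infty(\overline\Omega)$, and that $\nabla v_0\ne0$ on $\partial\Omega$.

Our first theorem gives a loss of definite size, lasting for as long as we wish.

\begin{theorem}\label{thmA}
Let $n\ge2$, $m>1$ and $0<\alpha\le\infty$. If $\alpha\ge1/2$, let $\beta>\min\{1,\beta_{n-1}\}$. If $\alpha<1/2$, let $\beta=-\infty$.
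\begin{enumerate}
\item[(i)] If $\alpha\le1$ and $0<t_1<t_2$, there is a regular $v_0\in\mathcal C_\alpha$ such that $v(\cdot,t)$ is not $\beta$-concave for any $t\in[t_1,t_2]$.
\item[(ii)] If $\alpha>1/2$ and $T>0$, there are $\ve,R>0$ with the following property. Let $v_0=(\ve x_1)^{1/\alpha}$ on the cone $\{(x_1,x'):|x'|<\ve x_1<R\}$, and $v_0=0$ elsewhere. Then $v(\cdot,t)$ is not $\beta$-concave for any $t\in(0,T]$.
\end{enumerate}
\end{theorem}

So for every $\alpha<1/2$ and every $n\ge2$, even quasiconcavity can be lost. The time intervals are bounded, as one expects from the eventual concavity theorem of Lee-V\'azquez \cite{LV}.

Our second theorem limits the loss.

\begin{theorem}\label{thmB}
Let $n\ge2$, $m>1$, $1/2<\alpha\le\infty$ and $v_0\in\mathcal C_\alpha$. Then $v(\cdot,t)$ is $\beta$-concave for all $t>0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\beta\in[1/2,1]$ and $\displaystyle\frac{2\beta-1}{2\alpha-1}+\kappa_n\sqrt{2\beta-1}\le1-\kappa_n$;
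\item[(ii)] $\beta=\min\{1,\beta_n\}-12\sqrt{m-1}$;
\item[(iii)] $\beta=\beta_n$, provided $\alpha\le1$ and $m\ge4$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $n\ge2$, $m>1$ and $1/2<\alpha\le\infty$. Then:
\begin{enumerate}
\item[(i)] $1/2<\beta^*<\alpha$.
\item[(ii)] $\beta^*=1$ if $n(m-1)\le2-2/\alpha$, and $\beta^*<1$ if $(n-1)(m-1)>2-2/\alpha$.
\item[(iii)] $0\le\min\{1,\beta_{n-1}\}-\beta^*\le6n^{-1/3}$.
\end{enumerate}
\end{corollary}

For example, the characteristic function of a convex body always evolves into a concave pressure if $m\le1+2/n$, and need not do so if $m>1+2/(n-1)$. For concave data, the case of V\'azquez's question, we obtain
$$\frac{4}{(2+n\mu)^2}\le2\beta^*-1\le\frac1{1+(n-1)\mu},$$
and the lower bound improves to $1/(1+n\mu)$ when $m\ge4$.

We conjecture that $\beta^*=\min\{1,\beta_{n-1}\}$ in all cases. For $\alpha>1/2$ we prove this equality only in the range where Corollary \ref{cor} gives $\beta^*=1$. One source of the gap is that our examples spread in $n-1$ directions, whereas our lower bounds use the Aronson-B\'enilan estimate in dimension $n$.

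Both theorems rest on the cone over a solution, in which the extra variable encodes time. Concavity in space and time jointly has been studied by Ishige-Salani \cite{IS2} for boundary value problems. Adding a time direction to a quadratic form, so that the null vector condition carries more information, is an idea from Hamilton's Harnack estimate \cite{H}. We also vary the null vector, as in \cite{An}. Elongated domains were used for elliptic counterexamples in \cite{HNS}.

Section \ref{prelim} collects known facts. Section \ref{cones} treats thin cones and proves Theorem \ref{thmA}. In Section \ref{mp} we derive a maximum principle. It is applied in Section \ref{lower} to prove parts (i) and (ii) of Theorem \ref{thmB} and the corollary, and in Section \ref{large} to prove part (iii).

\section{Preliminaries}\label{prelim}

\subsection{Known results}
The following facts can be found in \cite{V}. Bounded, compactly supported data give a unique weak solution $u\in C([0,\infty);L^1)$. It has bounded support on bounded time intervals, is continuous for $t>0$, and is smooth where it is positive. The flow preserves order and mass, is an $L^1$ contraction, and satisfies $\iint|\nabla u^m|^2\le\frac1{m+1}\int u_0^{m+1}$. If $v_0$ is continuous, and smooth where it is positive, then $v$ is continuous on $\R^n\times[0,\infty)$ and smooth on
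$$\mathcal O=\{(x,t):t\ge0,\ v(x,t)>0\}.$$
The Aronson-B\'enilan estimate \cite{AB} states that
\begin{equation}\label{AB}
-\mu t\Delta v\le\kappa_n .
\end{equation}

Convergence of pressures will mean convergence of the corresponding densities in $L^1$. In this sense, a nonzero solution on $\R^k$ approaches a Barenblatt profile \cite[Chapter 18]{V}: for some $A>0$,
\begin{equation}\label{Bar}
t^{\kappa_k}v(t^{(1-\kappa_k)/2}y,t)\to\Big(A-\frac{1-\kappa_k}4|y|^2\Big)_+\quad\text{as }t\to\infty.
\end{equation}

We use the theorem of \cite{DHL} in the following form; see \cite{DH,K} for the short time theory. Its second assertion is needed only in Section \ref{large}.

\begin{theorem}\label{DHL}
Let $v_0\in\mathcal C_{1/2}$ be regular. Then $v(\cdot,t)$ is root concave for all $t$. Moreover, for each $T$, $v$ is smooth up to the free boundary for $0\le t\le T$, and $v+|\nabla v|$ has a positive lower bound on $\mathcal O\cap\{t\le T\}$.
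\end{theorem}

\subsection{Approximation}

\begin{lemma}\label{approx}
\begin{enumerate}
\item[(i)] On an open convex set, a continuous limit of continuous $\beta$-concave pressures is $\beta$-concave.
\item[(ii)] For $0<\alpha<\infty$, every $v_0\in\mathcal C_\alpha$ is a limit of regular elements of $\mathcal C_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), pass to a subsequence converging almost everywhere. For each weight, the concavity inequality holds in the limit for almost every pair of points, and hence for every pair by continuity.

For (ii), mollify the concave function $x\mapsto\sup_{y\in\Omega}(v_0^\alpha(y)-j|x-y|)$ at scale $j^{-2}$ and subtract $|x|^2/j$. This gives smooth functions $f_j$ with $D^2f_j<0$, such that $(f_j)_+\to v_0^\alpha$ almost everywhere, with uniform bounds on size and support. If $\alpha>1$, take $(f_j)_+^{1/\alpha}$. If $\alpha\le1$, take $((f_j)_++\delta)^{1/\alpha}-\delta^{1/\alpha}$ with $\delta>0$ small. Its $\alpha$th power is an increasing concave function of $f_j$ on $\{f_j>0\}$.
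\end{proof}

By this lemma and the $L^1$ contraction, root concavity is preserved for all data in $\mathcal C_{1/2}$, in every dimension.

\section{Loss of concavity on thin cones}\label{cones}

Write points of $\R^{1+k}$ as $(r,y)$. In the variables $r=\ve x_1$, $y=x'$, the porous medium equation on $\R^{1+k}$ becomes
\begin{equation}\label{eps}
u_t=\Delta_yu^m+\ve^2\partial_r^2u^m .
\end{equation}
This change of variables does not affect $\beta$-concavity.

\begin{lemma}\label{thin}
Let $u^\ve$ solve \eqref{eps} with fixed bounded, compactly supported data $u_0\ge0$. For each $r$, let $u(r,\cdot,\cdot)$ be the solution on $\R^k$ with data $u_0(r,\cdot)$. Then $u^\ve\to u$ in $C([0,T];L^1(\R^{1+k}))$ as $\ve\to0$.
\end{lemma}

\begin{proof}
The $u^\ve$ are uniformly bounded and have constant mass. By \eqref{eps}, their second moments are bounded on $[0,T]$, and $t\mapsto\int u^\ve\phi$ is uniformly Lipschitz for each test function $\phi$. The $L^1$ contraction gives a uniform modulus of continuity under translations. Hence the family is precompact in $C([0,T];L^1)$.

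Any limit $\tilde u$ solves $\tilde u_t=\Delta_y\tilde u^m$ with data $u_0$, and $\nabla_y\tilde u^m\in L^2$ by the energy inequality. The same is true of $u$. Testing the difference of the two equations with Oleinik's function $\int_t^T(\tilde u^m-u^m)\,d\tau$ gives
$$\iint(\tilde u-u)(\tilde u^m-u^m)+\frac12\int\Big|\int_0^T\nabla_y(\tilde u^m-u^m)\,dt\Big|^2=0 .$$
Thus $\tilde u=u$.
\end{proof}

Set $q=2-1/\alpha$. Given a solution $v$ on $\R^k$, define the \emph{cone over $v$} by
\begin{equation}\label{cone}
V(r,y,t)=r^{1/\alpha}v(y/r,r^{-q}t),\qquad r>0 .
\end{equation}
For each $r$ this is again a solution on $\R^k$. If $v_0\in\mathcal C_\alpha$, then $V(\cdot,\cdot,0)$ is $\alpha$-concave in $(r,y)$, because $rf(y/r)$ is concave whenever $f$ is.

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $k=n-1$ and $\kappa=\kappa_k$. Let $v$ be the solution on $\R^k$ whose initial pressure is the characteristic function of the unit ball, and let $V$ be the cone over it. By \eqref{Bar} and dominated convergence in $r$, on the slab $S=(1,2)\times\R^k$ we have
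$$t^\kappa V(r,t^{(1-\kappa)/2}y,t)\to V_\infty:=\Big(Ar^p-\frac{1-\kappa}4|y|^2\Big)_+,\qquad p=\frac1\alpha+q\kappa=\frac1{\beta_k}.$$

The function $V_\infty$ is not $\beta$-concave. If $\beta>\beta_k$, this is seen on the axis $y=0$. If $\beta>1$, it is seen in the $y$ directions near the edge of the support. If $\alpha<1/2$, then $p>2$ and $\{V_\infty>0\}$ is not convex.

Let $\mathcal S$ be the closure in $L^1(S)$ of the densities whose pressures are continuous and $\beta$-concave on $S$. It is invariant under dilations in $y$ and under multiplication by positive constants. By Lemma \ref{approx}(i), there is $t_0$ such that the density of $V(\cdot,\cdot,t)$ lies outside $\mathcal S$ for all $t\ge t_0$.

For $R\ge2$, let $u^{\ve,R}$ solve \eqref{eps} with initial pressure $r^{1/\alpha}$ on $\{|y|<r<R\}$ and zero elsewhere. Let $v^{\ve,R}$ be its pressure. By Lemma \ref{thin}, $v^{\ve,R}\to V$ on $S$ as $\ve\to0$, uniformly on bounded time intervals.

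(i) For small $\ve$, the distance from $u^{\ve,2}(t)$ to $\mathcal S$ has a positive lower bound on $[t_0,t_0t_2/t_1]$. By Lemma \ref{approx}(ii) and the $L^1$ contraction, the same holds for some regular data. The symmetry $v\mapsto\lambda v(x,\lambda t)$ moves this time interval to $[t_1,t_2]$.

(ii) We first make the convergence uniform in $R$. Since $1/\alpha<2$, comparison with the supersolution $(1+r^2)/(1-(2\mu+4)\ve^2t)$ gives $v^{\ve,R}\le2(1+r^2)$ for $t\le t_0$, all $R$ and all small $\ve$.

Let $\phi=(1+r^2)^{-N}$ with $N$ large, and let $w=u^{\ve,R}-u^{\ve,R_0}\ge0$, where $R\ge R_0$. Then
$$\frac d{dt}\int w\phi\le\mu\ve^2\int v^{\ve,R}\,w\,|\phi''|\le K\ve^2\int w\phi,$$
with $K$ depending only on $m$ and $N$. At $t=0$, $\int w\phi\to0$ as $R_0\to\infty$, uniformly in $R$. Choosing first $R_0$ and then $\ve$, we obtain $u^{\ve,R}(t_0)\notin\mathcal S$ for every $R\ge R_0$.

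Finally,
$$v^{\ve,R}(\lambda r,\lambda y,\lambda^qt)=\lambda^{1/\alpha}v^{\ve,R/\lambda}(r,y,t).$$
So $v^{\ve,R}$ is not $\beta$-concave at any time $\lambda^qt_0$ with $0<\lambda\le R/R_0$. Since $q>0$, these times cover $(0,T]$ when $R$ is large.
\end{proof}

The same limit also provides the starting point for our lower bounds.

\begin{lemma}\label{root}
Let $1/2\le\alpha<\infty$, and let $v$ be the solution on $\R^n$ with data $v_0\in\mathcal C_\alpha$. For each $t>0$, the cone $V$ over $v$ is root concave in $(r,x)$.
\end{lemma}

\begin{proof}
The initial value of $V$, cut off to $0<r<R$, belongs to $\mathcal C_{1/2}$ on $\R^{n+1}$. The corresponding solutions of \eqref{eps} are therefore root concave. Now apply Lemmas \ref{thin} and \ref{approx}(i), and let $R\to\infty$.
\end{proof}

\section{A maximum principle for the cone}\label{mp}

By Lemma \ref{approx}, it suffices to prove Theorem \ref{thmB} for regular data and $\alpha<\infty$. The case $\alpha=\infty$ follows by letting $\alpha\to\infty$, since $\mathcal C_\infty\subset\mathcal C_\alpha$. We assume this from now on, and set
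$$M=\sup v_0,\quad a=2\alpha-1,\quad\kappa=\kappa_n,\quad\eta=1-\kappa,\quad\gamma=2\beta_n-1=\frac{\eta}{\kappa+1/a}.$$
Note that $n\mu\eta=2\kappa$.

Let $V$ be the cone over $v$, and put $\ell=\log V$ and $W=tV$. We write $D$ for derivatives in $(r,x)$, and $\nabla,\Delta$ for derivatives in $x$. After differentiation, everything is evaluated at $r=1$, where $V=v$. Equations \eqref{PME} and \eqref{cone} give
\begin{gather}
H:=t\ell_t=W(\mu\Delta\ell+m|\nabla\ell|^2),\label{H}\\
X\cdot D\ell+qH=1/\alpha,\qquad X=(r,x).\label{Euler}
\end{gather}
Define
$$L=t\partial_t-W(\mu\Delta+2m\nabla\ell\cdot\nabla),\qquad\hn=\sqrt W\,\nabla,$$
so that $L\Phi(f)=\Phi_iLf_i-\mu\Phi_{ij}\hn f_i\cdot\hn f_j$. Define also
$$g=|\hn\ell|^2,\qquad B=t\nabla^2v,\qquad s=-\mu\operatorname{tr}B=g-H,\qquad Y=\kappa-s.$$
By \eqref{AB}, $Y\ge0$. At each point, let $\nu$ be a unit vector with $\hn\ell=\sqrt g\,\nu$. Differentiating \eqref{H} in $t$, and taking the Laplacian of \eqref{PME}, we find
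\begin{equation}\label{ids}
\begin{gathered}
L\ell=-mg,\qquad LH=H(1+H),\qquad Ls=s-s^2-2\mu|B|^2,\\
Lg=g(1+2H-g)-2\mu|B|^2,\qquad\hn g=\sqrt g\,(2B\nu-g\nu).
\end{gathered}
\end{equation}

For a smooth function $c(x,t)$, consider the quadratic form on $\R^{n+1}$
$$Q=D^2\ell+\frac{1+c}2\,D\ell\otimes D\ell .$$
Suppose $Q\le0$ with $c\ge2\beta-1$. Restricting $Q$ to the $x$ directions shows that $v(\cdot,t)$ is $\beta$-concave, since its positivity set is already known to be convex. We record two further facts.
\begin{enumerate}
\item[(a)] $Q\le0$ wherever $c\le0$. This is Lemma \ref{root}.
\item[(b)] $Q<0$ at $t=0$ wherever $c<a$. Indeed, $V^\alpha=rv_0^\alpha(x/r)$ is concave at $t=0$, the kernel of its Hessian is spanned by $X$, and $X\cdot D\ell\ne0$.
\end{enumerate}

Given a vector $b\in\R^n$, write $b=b_\nu\nu+b^\perp$ with $b^\perp\perp\nu$, and set
$$\sigma=b_\nu-c,\qquad h=1+\frac\mu2(1-c),\qquad L_b=L+2\mu\sqrt g\,b\cdot\hn .$$
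The key quantity is
\begin{equation}\label{E}
E=b_\nu^2hg-2\sigma\Big(1-\frac ca\Big)-(\sigma^2+2\sigma+c)H+|b^\perp|^2(hg-H)+L_bc .
\end{equation}

\begin{lemma}\label{contact}
Let $\lambda>0$ be smooth near $(x_0,t_0)\in\mathcal O$, where $t_0>0$. Suppose that $Q\le\lambda I$ near this point for $t\le t_0$, and that $Q(\xi,\xi)=\lambda$ at $(x_0,t_0)$ for a unit vector $\xi$. Then for every $b\in\R^n$, at $(x_0,t_0)$,
\begin{equation}\label{star}
0\le\tfrac12\ell_\xi^2E+H\lambda-L\lambda+K_0\lambda(|\ell_\xi|+\lambda).
\end{equation}
Here $K_0$ depends only on $n,m,\alpha$ and on upper bounds, at this point, for $|x_0|$, $W$, $|c|$, $|b|$, $W|D\ell|$, $W|\nabla c|$ and $W|\nabla\lambda|/\lambda$.
\end{lemma}

\begin{proof}
Write $\rho=(1+c)/2$, so that $h=m-\mu\rho$. Differentiating \eqref{H} in the constant direction $\xi$ gives
$$L\ell_\xi=H\ell_\xi,\qquad L\ell_{\xi\xi}=H\ell_{\xi\xi}+2\ell_\xi H_\xi-H\ell_\xi^2+2m|\hn\ell_\xi|^2 .$$
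Hence
$$L\,Q(\xi,\xi)=HQ(\xi,\xi)+2\ell_\xi H_\xi+(\rho-1)H\ell_\xi^2+2h|\hn\ell_\xi|^2+\ell_\xi^2L\rho-4\mu\ell_\xi\hn\rho\cdot\hn\ell_\xi .$$

At $(x_0,t_0)$ we have $Q\xi=\lambda\xi$. We pair this with the $x$ directions and with $X$, and use the $\xi$ derivative of \eqref{Euler}. The result is
\begin{equation}\label{null}
\nabla\ell_\xi=-\rho\ell_\xi\nabla\ell+O(\lambda),\qquad H_\xi=\ell_\xi(\zeta-\rho H)+O(\lambda),
\end{equation}
where $\zeta=(c/a-1)/2$. Let $\simeq$ denote equality up to an error of the size allowed in \eqref{star}. Then
\begin{equation}\label{LQ}
L\,Q(\xi,\xi)\simeq H\lambda+\ell_\xi^2\big[2\zeta-(1+\rho)H+2h\rho^2g+L\rho+4\mu\rho\hn\ell\cdot\hn\rho\big].
\end{equation}

By \eqref{H}, $\mu W\Delta\ell=H-mg$ and $\mu W\Delta\ell_\xi=H_\xi-H\ell_\xi-2m\hn\ell\cdot\hn\ell_\xi$. So the second relation in \eqref{null} determines the only third derivative that we need. Summing over the $x$ directions, we get
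\begin{equation}\label{div}
\begin{gathered}
\mu W\sum_j(\partial_jQ)(\xi,e_j)=\ell_\xi\big[\zeta-H+\rho hg+\mu\hn\ell\cdot\hn\rho\big]+O(\lambda),\\
-\mu W\sum_jQ(e_j,e_j)=hg-H .
\end{gathered}
\end{equation}

Now extend $\xi$ to the vector field $\Xi=\xi+\ell_\xi(x_0,t_0)\,(0,A(x-x_0))$, where
$$A=\tau I+A_0,\qquad\tau=\rho-\tfrac12b_\nu,\qquad A_0=\tfrac12(b^\perp\otimes\nu-\nu\otimes b^\perp)$$
are evaluated at $(x_0,t_0)$. Then $L(\lambda|\Xi|^2)\simeq L\lambda$, and
\begin{equation}\label{ext}
L\,Q(\Xi,\Xi)\simeq L\,Q(\xi,\xi)-4\mu W\ell_\xi\sum_j(\partial_jQ)(\xi,Ae_j)-2\mu W\ell_\xi^2\sum_jQ(Ae_j,Ae_j).
\end{equation}

The contribution of $\tau I$ to \eqref{ext} is given by \eqref{div}. Since $A_0$ is antisymmetric, it does not interact with $\tau I$ in the last sum, and the symmetric terms of $(\partial_jQ)(\xi,e_l)$ drop out of the first. By \eqref{null}, the contribution of $A_0$ is therefore
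$$\simeq\ell_\xi^2\Big[\mu\sqrt g\,b^\perp\cdot\hn c-\frac{\mu W}2\big(Q(b^\perp,b^\perp)+|b^\perp|^2Q(\nu,\nu)\big)\Big].$$
As $Q\le\lambda I$, the second term in the bracket is at most $\frac12|b^\perp|^2(hg-H+n\mu W\lambda)$.

Adding these contributions to \eqref{LQ} and using $2\tau=1-\sigma$, we obtain
$$L\,Q(\Xi,\Xi)\le H\lambda+\tfrac12\ell_\xi^2E$$
up to an allowed error. Finally, $Q(\Xi,\Xi)-\lambda|\Xi|^2$ attains its maximum over nearby points with $t\le t_0$ at $(x_0,t_0)$. So $L$ applied to it is nonnegative there, which gives \eqref{star}.
\end{proof}

\begin{lemma}\label{interior}
Let $c$ be smooth on $\mathcal O$. Suppose that $c<a$ at $t=0$, and that for some $\ve_0>0$ we have $c\le0$ wherever $v\le\ve_0$. Suppose also that there is a bounded vector field $b$ such that $E\le0$ wherever $c>0$ and $t>0$. Then $Q\le0$ on $\mathcal O$.
\end{lemma}

\begin{proof}
Work on the compact set $\{v\ge\ve_0,\ t\le T\}$, and let $\lambda=\ve t^K$. By (b), $Q<0$ on this set for small $t$. Suppose that $Q-\lambda I$ ceases to be negative definite, and consider a first point where this happens. By (a), $c>0$ there, so $v>\ve_0$ and Lemma \ref{contact} applies.

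At this point $\lambda$ is an eigenvalue of $Q$, so it is bounded independently of $\ve$ and $K$. Since $L\lambda=K\lambda$, inequality \eqref{star} gives $K\le K_1$, with $K_1$ independent of $\ve$ and $K$. Take $K>K_1$ and let $\ve\to0$.
\end{proof}

\section{Lower bounds for all $m$}\label{lower}

In both barriers below, a small multiple of $\log(v/M)$ makes $c$ negative near the free boundary. When $b=b_\nu\nu$, we have by \eqref{ids}
\begin{equation}\label{pen}
L_b\log(v/M)=(2\mu b_\nu-m)g\le2\mu b_\nu g .
\end{equation}

\subsection{Proof of Theorem \ref{thmB}(i)}
Put $c_0=2\beta-1$. By a limiting argument we may assume $0<c_0<1$. The hypothesis reads $c_0/a+\kappa\sqrt{c_0}\le\eta$. In particular $c_0<a$ and $\mu\sqrt{c_0}\le\mu\eta/\kappa=2/n\le1$.

Take $c=c_0+\delta\log(v/M)$. Where $c>0$, take $b=(c+\sqrt c)\nu$, so that $\sigma=\sqrt c$. Substituting $H=g-s$ in \eqref{E},
$$E=2\sqrt c\Big[(1+\sqrt c)s-1+\frac ca\Big]-\sqrt c\,(1-c)g\Big[2+\sqrt c-\frac{\mu\sqrt c}2(1+\sqrt c)^2\Big]+L_bc .$$
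The first bracket is nonpositive because $s\le\kappa$ and $c\le c_0$. The second is at least $1$ because $\mu\sqrt c\le1$. By \eqref{pen}, $L_bc\le4\mu\delta\sqrt c\,g$.

Hence $E\le0$ if $4\mu\delta\le1-c_0$. Apply Lemma \ref{interior} and let $\delta\to0$. \qed

\subsection{Proof of Theorem \ref{thmB}(ii)}
If $\gamma\ge1$, then part (i) applies with $\beta=1$. If $\mu>1$, the claim follows from root concavity. So assume $\gamma<1$ and $\mu\le1$. Define
$$\omega=\kappa+\frac1a=\frac\eta\gamma,\quad\Psi=g+Y+\omega=H+\kappa+\omega,\quad f=\frac{1-\gamma}\Psi,\quad\chi=fg,\quad\bc=\gamma+\chi .$$
Then
\begin{equation}\label{rel}
1-\bc=f(Y+\omega),\qquad\bc\le1,\qquad\kappa\le\omega,\qquad f\omega\le1,\qquad f\eta\le\gamma .
\end{equation}
For $0<\delta\le1$, take
$$c=\bc-d,\qquad d=23\sqrt\mu-\sqrt\mu\,e^s+\delta\log(M/v)\ge20\sqrt\mu .$$
At $t=0$ we have $c<\gamma<a$, and $c\le0$ where $v$ is small. Where $c>0$, we have $d<\bc\le1$, and we take $b=(2\bc-d/2)\nu$. Thus $\sigma=\bc+d/2$ and $0\le b_\nu\le2\bc$. By \eqref{E},
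\begin{equation}\label{E2}
E\le F(c,\sigma)+2\mu\bc g+L_bc,
\end{equation}
where $F(c,\sigma)=(\sigma+c)^2g-2\sigma(1-c/a)-(\sigma^2+2\sigma+c)H$.

\medskip\noindent{\bf Step 1.} We estimate $F$. Expanding and using $H\ge g-\kappa$,
$$F(c,\sigma)-F(\bc,\bc)\le-d\,\big[1+3\bc g-\kappa(\bc+d/4)\big].$$
We have $\kappa\gamma\le\min\{\kappa,\eta\}\le1/2$. Also $(\kappa\chi)^2\le\bc g$ by \eqref{rel}, so $\kappa\chi\le1/8+2\bc g$. Therefore
\begin{equation}\label{margin}
F(c,\sigma)\le F(\bc,\bc)-20\sqrt\mu\,\big(\tfrac18+\bc g\big).
\end{equation}
Using $H=g+Y-\kappa$ and $(1-\bc)g=\chi(Y+\omega)$, we also compute
\begin{equation}\label{F0}
F(\bc,\bc)=\bc-\bc^2(\omega+\kappa)-\bc(3\chi+\bc+3)Y .
\end{equation}

\medskip\noindent{\bf Step 2.} We estimate $L_b\chi$. With $Z=\hn H/\Psi$, the identities \eqref{ids} give
\begin{align*}
L_b\chi={}&\chi\Big[1+2H-g-\frac{H(1+H)}\Psi\Big]-2\mu f|B|^2+2\mu b_\nu\chi(2B_{\nu\nu}-g)\\
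&+2\mu f\Big[\sqrt g\,\big(2B\nu-(1+b_\nu)g\nu\big)\cdot Z-g|Z|^2\Big].
\end{align*}
The last line is at most $\frac12\mu f|2B\nu-(1+b_\nu)g\nu|^2$. So all the terms after the first add up to at most
$$\mu f\Big[-2(|B|^2-|B\nu|^2)+2(b_\nu-1)gB_{\nu\nu}+\tfrac12(1-b_\nu)^2g^2\Big].$$
Apply $z^2\ge-\eta z-\eta^2/4$ to the diagonal entries of $B$ orthogonal to $\nu$. This gives
$$-2\mu(|B|^2-|B\nu|^2)\le\eta(2Y-\kappa)-2\mu\eta B_{\nu\nu}.$$
Since $|b_\nu-1|\le1$ and $\chi+f\eta\le\bc$, we conclude that
\begin{equation}\label{Lchi}
L_b\chi\le J+2\mu\bc|B_{\nu\nu}|+\tfrac12\mu\bc g,
\end{equation}
where
$$J=\chi\Big[1+2H-g-\frac{H(1+H)}\Psi\Big]+f\eta(2Y-\kappa).$$

The bracket in $J$ equals $Y+\omega-(\omega+\kappa)\omega f$. Substituting $\omega f=1-\bc-fY$,
$$J=\bc\chi\omega-\bc(1-\bc)\kappa+Y\big[\chi+f(\chi\omega+\bc\kappa+2\gamma\omega)\big].$$
By \eqref{rel}, the coefficient of $Y$ here is at most $2\chi+\bc+2\gamma=3\bc$. Adding \eqref{F0} yields
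\begin{equation}\label{cancel}
F(\bc,\bc)+J\le\bc(1-\kappa-\gamma\omega)=0 .
\end{equation}

\medskip\noindent{\bf Step 3.} The term $\sqrt\mu\,e^s$ in $c$ serves to absorb $B_{\nu\nu}$. By \eqref{ids} and completing the square in $\hn s$,
$$L_b(\sqrt\mu\,e^s)\le\sqrt\mu\,e^s\big(\tfrac14+\mu b_\nu^2g-2\mu|B|^2\big)\le\tfrac34\sqrt\mu+12\sqrt\mu\,\bc g-2\mu^{3/2}e^s|B|^2 .$$
If $s\ge0$, then $2\mu|B_{\nu\nu}|\le2\mu^{3/2}e^s|B|^2+\frac12\sqrt\mu$. If $s<0$, then $\operatorname{tr}B>0$, while root concavity gives $B\le\frac12g\,\nu\otimes\nu$. In that case $0<B_{\nu\nu}\le g/2$, and $2\mu\bc|B_{\nu\nu}|\le\mu\bc g$. The logarithmic term contributes at most $4\mu\bc g$, by \eqref{pen}.

Combining these bounds with \eqref{E2}, \eqref{margin}, \eqref{Lchi} and \eqref{cancel},
$$E\le-20\sqrt\mu\,\big(\tfrac18+\bc g\big)+\tfrac54\sqrt\mu+20\sqrt\mu\,\bc g\le0 .$$
So Lemma \ref{interior} applies. Letting $\delta\to0$, we obtain $Q\le0$ with $c=\gamma-23\sqrt\mu$, which proves (ii). \qed

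\subsection{Proof of Corollary \ref{cor}}
Parts (i) and (ii) follow from Theorems \ref{thmA} and \ref{thmB}(i), since $\beta_k\ge1$ is equivalent to $k\mu\le2-2/\alpha$.

For (iii), let $z_k=\min\{1,2\beta_k-1\}$. Then $z_n\ge(1-1/n)z_{n-1}$ and $z_n\le2/(n\mu)$. By root concavity and Theorem \ref{thmB}(ii),
$$z_{n-1}-(2\beta^*-1)\le\frac1n+\min\Big\{\frac2{n\mu},24\sqrt\mu\Big\}\le\frac1n+\Big(\frac{1152}n\Big)^{1/3}\le12n^{-1/3}.$$
The lower bound in (iii) is Theorem \ref{thmA}. \qed

\section{The exponent $\beta_n$ for $m\ge4$}\label{large}

In this section we prove Theorem \ref{thmB}(iii). We assume $\alpha\le1$ and $\mu\ge3$, so that
\begin{equation}\label{small}
\gamma\le\frac1{1+n\mu}\le\frac1{1+3n}.
\end{equation}
Regular data in $\mathcal C_\alpha$ are also regular in $\mathcal C_{1/2}$, so Theorem \ref{DHL} applies. Fix $T$, and work on $\mathcal O\cap\{t\le T\}$. Constants $K$ may depend on $v$ and $T$.

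Let $\omega_0=\kappa+1/a$. For $\delta_0>0$, and $\delta>0$ to be chosen, define
$$\omega=\omega_0+\delta_0+\delta\log(M/v),\qquad G=g+\omega,\qquad\theta=\frac gG,\qquad c=\frac{g+\eta}G .$$
When $\delta=\delta_0=0$, this is exactly the optimal $c$ for the cone over a Barenblatt solution. We have $\theta\le c<1$, $c\ge\eta/\omega$ and $1/G\le c/\eta$. Now $c$ does not become negative near the free boundary, so we must apply Lemma \ref{contact} directly.

\medskip\noindent{\bf Step 1.} We claim that if $\delta$ is small, then wherever $Q\le\lambda I$ with $\lambda\ge0$, there is a uniformly bounded choice of $b$ such that
\begin{equation}\label{Eneg}
E\le-\tfrac13\delta_0c^2+KW\lambda .
\end{equation}
Let $N=B+\frac\eta2I$. Then $|N|\le K$, and
$$2\mu|B|^2=2\mu|N|^2-2\eta Y+\kappa\eta,\qquad\hn g=\sqrt g\,(2N\nu-cG\nu).$$
Take
$$b=2c\nu+b',\qquad b'=-\frac{4\varphi}G\,N\nu,\qquad\varphi=\frac{3\theta}{1+3\theta}.$$
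Note that $|b|\le Kc$.

Let $E'$ be the expression \eqref{E}, computed as if $\omega$ were constant and with $1/a$ replaced by $\omega-\kappa$. Use $1-c(\omega-\kappa)=(1+c)\kappa-(1-c)g$. The terms of $E'$ other than $L_bc$ then add up to
$$c(1-c)(\kappa-g+2\mu cg)-c(c+3)Y+b'_\nu\big[2\mu c(1-c)g-2(1+c)Y\big]+|b'|^2(hg-H).$$
With $\omega$ constant, \eqref{ids} gives
\begin{align*}
L_bc={}&c(1-c)(g-\kappa+2Y)+\frac{2\mu(1-c)}G\big(\theta|2N\nu-cG\nu|^2-|N|^2\big)\\
&+2\mu(1-c)\theta\,b\cdot(2N\nu-cG\nu).
\end{align*}
Adding the two,
\begin{equation}\label{Eprime}
\begin{split}
E'={}&-c(1+3c)Y-2(1+c)Yb'_\nu\\
&+|b'|^2(hg-H)+4\mu(1-c)\theta\,b'\cdot N\nu+\frac{2\mu(1-c)}G\big(4\theta|N\nu|^2-|N|^2\big).
\end{split}
\end{equation}

By \eqref{small}, $3n\eta\le\omega-\eta=(1-c)G$. Hence
$$hg-H\le\kappa+\tfrac\mu2(1-c)g\le\tfrac\mu2(1-c)G\,(\theta+\tfrac13).$$
The second line of \eqref{Eprime} is therefore at most
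$$\frac{2\mu(1-c)}G\Big(\frac{4\theta}{1+3\theta}|N\nu|^2-|N|^2\Big)\le0 .$$

For the first line, $Q(\nu,\nu)\le\lambda$ gives $N_{\nu\nu}\le\frac12((1-c)g+\eta)+W\lambda=\frac12c\omega+W\lambda$. Thus
$$-b'_\nu\le2\varphi(1-\theta)c+4W\lambda/G .$$
The inequalities $(1-3\theta)^2+12\theta^3\ge0$ and $(1-3\theta)^2\ge0$ give, respectively,
$$4\varphi(1-\theta)\le\frac{1+3\theta}{1+\theta}\le\frac{1+3c}{1+c},\qquad2\varphi(1-\theta)\le\frac23 .$$
It follows that $E'\le KW\lambda$, and that $\sigma=c+b'_\nu\ge c/3-4W\lambda/G$.

It remains to compare $E$ with $E'$. Restoring the true value of $1/a$ adds
$$-2\sigma c(\omega-\omega_0)\le-\tfrac23\delta_0c^2+8W\lambda .$$
The variation of $\omega$ adds
$$c_\omega L_b\omega-2\mu c_{g\omega}\hn g\cdot\hn\omega-\mu c_{\omega\omega}|\hn\omega|^2 .$$
Here $c_\omega=-c/G$, $c_{g\omega}=(2c-1)/G^2$ and $c_{\omega\omega}>0$, while $\hn\omega=-\delta\sqrt g\,\nu$ and $L_b\omega=\delta(m-2\mu b_\nu)g$. So this expression is at most
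$$2\mu\delta\theta\big(|b|c+2|N|/G+c\big)\le K\delta c^2 .$$
This proves \eqref{Eneg} for small $\delta$. We now fix such a $\delta$, and allow later constants to depend on $\delta$ and $\delta_0$.

\medskip\noindent{\bf Step 2.} We claim that $Q\le KtI$ wherever $v$ is sufficiently small.

Let $\tilde X=X+2qt(0,\nabla v)$. Differentiate the identity $X\cdot DV+qtV_t=V/\alpha$ and use \eqref{PME}. For every $\xi$ this gives
$$D^2V(\tilde X,\xi)=\Big(\frac1\alpha-1-q\mu t\Delta v\Big)V_\xi-q\mu tv\,\Delta V_\xi .$$
Where $v$ is small, $|\nabla v|$ is bounded below, and so
$$P:=\tilde X\cdot DV=\frac v\alpha+qt(|\nabla v|^2-\mu v\Delta v)\ge\frac v\alpha+\frac tK .$$

Let $\xi$ be a unit vector. The vector $\xi-(V_\xi/P)\tilde X$ is orthogonal to $DV$, so $D^2V$ is nonpositive on it by Lemma \ref{root}. Expanding this inequality,
\begin{align*}
D^2V(\xi,\xi)&\le\frac{2V_\xi}PD^2V(\tilde X,\xi)-\frac{V_\xi^2}{P^2}D^2V(\tilde X,\tilde X)\\
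&\le\Big(\frac1\alpha-1+Kt\Big)\frac{V_\xi^2}P+Ktv\le\Big(\frac{1-\alpha}{v+t/K}+K\Big)V_\xi^2+Ktv .
\end{align*}
On the other hand,
$$vQ(\xi,\xi)=D^2V(\xi,\xi)-\frac{1-\eta/\omega}{2(v+t|\nabla v|^2/\omega)}\,V_\xi^2 .$$
Since $1-\alpha<1/2$ and $\omega\to\infty$ as $v\to0$, the total coefficient of $V_\xi^2$ is negative when $v$ is small, uniformly for $t\le T$. The claim follows.

\medskip\noindent{\bf Step 3.} Let $\lambda=\ve te^{\Lambda t}v^{-1/2}$, where $\Lambda=\mu\sup|\Delta v|$. By \eqref{ids}, and since $\mu\ge3$,
$$H\lambda-L\lambda=\lambda\Big(H-1-\Lambda t-\frac{\mu+2}4g\Big)\le-\lambda\Big(1+\frac g4\Big).$$

By Step 2, $Q<\lambda I$ where $t>0$ and $v$ is below a threshold depending on $\ve$. Above that threshold, $Q<0$ for small $t$ by (b). So if $Q-\lambda I$ fails to be negative definite at some positive time, it first does so at a point to which Lemma \ref{contact} applies.

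We have $|\hn c|\le K\sqrt g$, $\sqrt{Wg}=t|\nabla v|$ and $W|D\ell|=t|DV|$. By Theorem \ref{DHL}, the constant $K_0$ is therefore independent of the point and of $\ve$. From \eqref{star} and \eqref{Eneg},
$$\lambda\Big(1+\frac g4\Big)\le-\frac{\delta_0}6c^2\ell_\xi^2+K\lambda(|\ell_\xi|+\lambda)\le\frac{K\lambda^2}{c^2}.$$
However, $v^{1/2}\omega^2$ is bounded and $v+|\nabla v|^2$ is bounded below. Hence
$$\frac\lambda{c^2}\le K\ve t\,v^{-1/2}\omega^2\le K\ve\,\frac tv\le K\ve(1+g).$$
This is a contradiction for small $\ve$.

Letting $\ve\to0$ gives $Q\le0$ for $t\le T$. Since $c\ge\eta/\omega$, we may let $\delta\to0$ and then $\delta_0\to0$ to obtain $Q\le0$ with $c=\eta/\omega_0=\gamma$. Thus $v(\cdot,t)$ is $\beta_n$-concave, and the proof of Theorem \ref{thmB} is complete. \qed

\end{document}
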